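\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\CY}{CY}
\DeclareMathOperator{\dv}{div}

\title[Existence of LCWs at every point]{Necessary and sufficient conditions for the existence of limiting Carleman weights at every point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A limiting Carleman weight (LCW) forces the Weyl tensor, or the Cotton-York tensor in dimension $3$, to have an eigenflag direction. Angulo-Ardoy, Faraco and Guijarro gave partial converses in dimensions $3$ and $4$, for curvature of constant type. We prove a converse that holds at every point of every Riemannian manifold of dimension $n\ge3$. An admissible initial datum is transported by a linear ODE, and it comes from an LCW if and only if it stays eigenflag along all paths made of two segments. One segment is enough in dimension $3$. In higher dimensions one segment is not enough, but it becomes so after adding an algebraic condition on the Cotton tensor. We also give a global version and a stability estimate, and we show that no condition on the jets of the metric can replace the transport.
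\end{abstract}

\maketitle

\section{Introduction}

Sylvester and Uhlmann \cite{SU} solved the Calder\'on problem in Euclidean domains by means of complex geometrical optics solutions. The construction of such solutions on Riemannian manifolds in \cite{DKSU} starts from a limiting Carleman weight (LCW), whose existence is a property of the conformal class:

\begin{thm}[{\cite[Theorem 1.2]{DKSU}}]\label{thm:DKSU}
If an open manifold $(M,g)$ has an LCW, then some metric conformal to $g$ has a parallel unit vector field. The converse holds when $M$ is simply connected.
\end{thm}

Throughout, $g$ is smooth and $n=\dim M\ge3$. A \emph{local LCW at $p$} is an LCW on a neighborhood of $p$. We write $P$, $W$ and $C$ for the Schouten, Weyl and Cotton tensors, and $\CY$ for the Cotton-York tensor when $n=3$; the conventions are fixed in Section \ref{sec:criteria}. Angulo-Ardoy, Faraco, Guijarro and Ruiz found an algebraic obstruction to the existence of LCWs.

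\begin{defn}[\cite{AFGR,AFG}]
A vector $X\neq0$ is \emph{eigenflag} if $n\ge4$ and $W(X\wedge X^\perp)\subset X\wedge X^\perp$, or if $n=3$ and $\CY$ vanishes on $X^\perp\times X^\perp$.
\end{defn}

\begin{thm}[\cite{AFGR}]\label{thm:AFGR}
The gradient of an LCW is eigenflag at every point.
\end{thm}

The existence of eigenflag vectors is not sufficient, as shown by products of ellipsoids \cite{AFG} and by certain Lie groups \cite{AFGS}. Theorems 1.6 and 1.7 of \cite{AFG} decide whether there is a local LCW at $p$ in dimensions $3$ and $4$, when $\CY$ or $W$ has constant algebraic type near $p$. They leave out the points where the type changes, the Weyl tensors of type C that do not come from a product of surfaces, and all dimensions $n\ge5$. The later paper \cite{AFGS} describes the metrics with several orthogonal LCWs and gives further examples in dimensions $3$ and $4$.

Here we show that Theorem \ref{thm:AFGR} has a converse with no restriction on the dimension, the point or the curvature. The eigenflag condition has to be imposed on the right candidates, and these are produced by a linear ODE.

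\begin{defn}
A \emph{datum} at $p$ is an element $\xi=(X,\sigma,F,\rho)$ of
\[
\A_p=T_pM\oplus\R\oplus\Lambda^2T_pM\oplus T_pM.
\]
It is \emph{eigenflag} if $X$ is, and it is \emph{admissible} if
\[
X\neq0,\qquad X\wedge F=0,\qquad \sigma F=X\wedge\rho.
\]
Its \emph{transport} along a path with velocity $a$ is the solution of
\begin{equation}\label{eq:transport}
\begin{aligned}
\nabla_aX&=Fa+\sigma a,&\qquad \nabla_aF&=a\wedge\rho+Pa\wedge X+W(a,X),\\
\nabla_a\sigma&=\ip{\rho}{a}-\ip{X}{Pa},& \nabla_a\rho&=FPa-\sigma Pa+C(a,X).
\end{aligned}
\end{equation}
\end{defn}

Up to scale, the admissible data at $p$ form a manifold of dimension $2n$. An LCW $\varphi$ has a datum at each point, given by
\begin{equation}\label{eq:datum}
X=\frac{\nabla\varphi}{|\nabla\varphi|^{2}},\qquad \sigma=\frac{\dv X}{n},\qquad F=\nabla X-\sigma\,\mathrm{Id},\qquad \rho=\nabla\sigma+PX.
\end{equation}
We will see that it is admissible.

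In the next two theorems $U$ is the domain of an arbitrary chart with convex image, segments are straight in that chart, and $p$ is any point of $U$. We begin with dimension three.

\begin{thm}\label{thm:three}
Let $n=3$.
\begin{enumerate}
\item An admissible datum at $p$ is the datum of an LCW on $U$ if and only if its transport along every segment from $p$ in $U$ is eigenflag.
\item Suppose that $\CY_p\neq0$ and that $\det\CY=0$ near $p$. Then $U$ has an LCW if and only if one of the two explicit data \eqref{eq:candidate} at $p$ is admissible and satisfies the condition in \textup{(1)}.
\end{enumerate}
\end{thm}

Since the base point is arbitrary, two candidates suffice whenever $\CY$ is not identically zero on $U$, whatever its zero set is. In higher dimensions the paths are allowed one corner.

\begin{thm}\label{thm:higher}
Let $n\ge4$, and let $\xi$ be an admissible datum at $p$. The following are equivalent:
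\begin{enumerate}
\item $\xi$ is the datum of an LCW on $U$;
\item for all $q,y\in U$, the transport of $\xi$ along the segment from $p$ to $q$, followed by the segment from $q$ to $y$, is eigenflag;
\item the transport of $\xi$ along every segment from $p$ in $U$ is eigenflag and satisfies $\sigma W(a,X)=X\wedge C(a,X)$ for all $a$.
\end{enumerate}
\end{thm}

Thus $g$ has a local LCW at $p$ if and only if some admissible datum passes these tests on some ball around $p$. Apart from $X\ne0$, the tests are homogeneous quadratic equations on $\A_p$, so finitely many of them imply the rest. There is also a global version.

\begin{cor}\label{cor:global}
Let $M$ be connected, $n\ge3$, and let $\xi$ be admissible at $p$. Then $\xi$ is the datum of an LCW on the universal cover of $M$ if and only if its transport along every piecewise smooth path from $p$ is eigenflag. It is the datum of an LCW on $M$ if and only if, in addition, along every loop at $p$ the transport returns $\xi$ and the integral of $|X|^{-2}X^\flat$ is zero.
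\end{cor}

The criterion is stable, with constants that involve no lower bound on the curvature. For a datum $\xi$, put
\begin{equation}\label{eq:BN}
B(a)=X\wedge W(a,X),\qquad N(a)=\sigma W(a,X)-X\wedge C(a,X).
\end{equation}
The conditions in Theorem \ref{thm:three}(1) and Theorem \ref{thm:higher}(3) both say that $X\ne0$ and $B=N=0$ along the segments from $p$.

\begin{thm}\label{thm:stability}
For $n\ge3$ and $\Lambda\ge1$ there are $0<r'<r<1$ and $c>0$ with the following property. Let $g$ be a metric on the unit ball of $\R^n$ with $g\ge\Lambda^{-1}\mathrm{Id}$ and $\|g\|_{C^4}\le\Lambda$. Let $\xi$ be admissible at $0$, with $|X|=1$ and $|\xi|\le\Lambda$. Transport it along the segments from $0$, and let
\[
\delta=\sup_{|x|\le r}\big(|B|+|N|+|\nabla B|+|\nabla N|\big).
\]
Then there is a metric $g'$ on $\{|x|<r'\}$ that has an LCW and satisfies $|g-g'|\le c\,\delta$.
\end{thm}

One would like to use a single segment in Theorem \ref{thm:higher}(2), or to dispense with the transport altogether. Neither is possible.

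\begin{thm}\label{thm:examples}
\begin{enumerate}
\item For every $n\ge4$ there are an analytic metric on $\R^n$ with no local LCW at $0$, and an admissible datum at $0$ whose transport along all short segments from $0$ is eigenflag.
\item For every $n\ge3$ there is a smooth metric on $\R^n$ that has the Euclidean Taylor series at $0$, a local LCW at every other point, and no local LCW at $0$.
\end{enumerate}
\end{thm}

At each point, the metric in (2) has the infinite jet of a metric with an LCW. So no condition on jets characterizes the existence of a local LCW, even if it is imposed on a whole neighborhood.

The system \eqref{eq:transport} is not new. It is Geroch's conformal Killing transport \cite{Geroch}, written as a connection on the adjoint tractor bundle as in \cite{Gover,Cap}. The use of broken paths goes back to Ambrose \cite{Ambrose}. In general, a datum extends to a conformal Killing field when the curvature of this connection annihilates all its transports, which is a condition on the Lie derivatives of $W$ and $C$. What we prove is that, for admissible data, the algebraic condition of \cite{AFGR} forces this, and also makes the field orthogonal to a foliation.

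Section \ref{sec:criteria} proves the criterion along segments in all dimensions, and Section \ref{sec:three} deduces Theorem \ref{thm:three}. Section \ref{sec:algebra} contains two lemmas on algebraic Weyl tensors. We use them in Section \ref{sec:higher} to show that the second segment makes the condition on the Cotton tensor redundant. Section \ref{sec:stability} deals with stability, and Sections \ref{sec:ex1} and \ref{sec:ex2} give the examples.

\section{Criteria for a limiting Carleman weight}\label{sec:criteria}

We identify bivectors with skew endomorphisms by $(a\wedge b)c=\ip bc a-\ip ac b$. Then the interior product is $\iota_aF=-Fa$, and $[F,a\wedge b]=Fa\wedge b+a\wedge Fb$. With $R(a,b)=[\nabla_a,\nabla_b]-\nabla_{[a,b]}$, we have
\[
R(a,b)=W(a,b)+Pa\wedge b+a\wedge Pb,\qquad C(a,b)=(\nabla_aP)b-(\nabla_bP)a.
\]
The tensor $\ip{C(a,b)}{c}$ is trace-free and has zero cyclic sum; we say that such tensors are of \emph{Cotton type}. The differential Bianchi identities are
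\begin{equation}\label{eq:bianchi}
\begin{aligned}
\sum_{\rm cyc}\big((\nabla_aW)(b,c)+C(a,b)\wedge c\big)&=0,\\
\sum_{\rm cyc}\big((\nabla_aC)(b,c)-W(a,b)Pc\big)&=0.
\end{aligned}
\end{equation}

For $n\ge4$, a vector $X\ne0$ is eigenflag exactly when $B=0$. For $n=3$ we have $W=0$ and, up to a constant factor, $C(a,b)=\CY(a\times b)$. So in that case $B=0$, and $X\ne0$ is eigenflag exactly when $N=0$.

Write \eqref{eq:transport} as $D_a\xi=\nabla_a\xi-M_a\xi=0$. Then $D$ is a linear connection on the bundle $\A$. The next lemma is known; see \cite[Proposition 2.2]{Gover} and \cite[Section 3]{Cap}. We include the computation in our conventions.

\begin{lem}\label{lem:curv}
The $D$-parallel sections are the conformal Killing fields $X$, with $\sigma,F,\rho$ as in \eqref{eq:datum}. The curvature of $D$ is
\[
R^D(a,b)\xi=\big(0,0,\dot W(a,b),\dot C(a,b)\big),
\]
where, with $G=F+\sigma\,\mathrm{Id}$,
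\begin{align*}
\dot W(a,b)&=(\nabla_XW)(a,b)+W(Ga,b)+W(a,Gb)+[W(a,b),F],\\
\dot C(a,b)&=(\nabla_XC)(a,b)+C(Ga,b)+C(a,Gb)\\
&\qquad+(\sigma-F)C(a,b)+W(a,b)(\rho-PX).
\end{align*}
In particular $\dot W$ is an algebraic Weyl tensor and $\dot C$ is of Cotton type.
\end{lem}

\begin{proof}
The equations for $X$ and $\sigma$ say that $\Lie_Xg=2\sigma g$ and define $F$ and $\rho$. The equations for $F$ and $\rho$ are then the standard consequences $\nabla_aF=R(a,X)+a\wedge\nabla\sigma$ and $\Lie_XP=-\nabla^2\sigma$.

Now expand $R^D(a,b)=R(a,b)-(\nabla_aM)_b+(\nabla_bM)_a+[M_a,M_b]$. The first two components of $R^D(a,b)\xi$ are the cyclic sums of $W(a,b)X$ and of $\ip{C(a,b)}X$, which vanish. The third is
\begin{multline*}
[W(a,b),F]+W(Ga,b)+W(a,Gb)-(\nabla_aW)(b,X)-(\nabla_bW)(X,a)\\
-C(a,b)\wedge X-C(b,X)\wedge a-C(X,a)\wedge b,
\end{multline*}
and the fourth is
\begin{multline*}
W(a,b)\rho+W(b,X)Pa+W(X,a)Pb+(\sigma-F)C(a,b)\\
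+C(Ga,b)+C(a,Gb)-(\nabla_aC)(b,X)-(\nabla_bC)(X,a).
\end{multline*}
By \eqref{eq:bianchi} these are $\dot W(a,b)$ and $\dot C(a,b)$. The last claim holds because $F$ enters through the action of $\mathfrak{so}(n)$ on tensors, and $W(\cdot,\cdot)v$ is of Cotton type for every $v$.
\end{proof}

Let $\Phi$ be a smooth tensor-valued function on $\A$, such as $B$ or $N$. We write $D_a\Phi$ for its covariant derivative along the transport in the direction $a$. This is again a function on $\A$, and every section $\xi$ satisfies
\begin{equation}\label{eq:chain}
\nabla_a(\Phi\circ\xi)=(D_a\Phi)(\xi)+d\Phi_\xi(D_a\xi),
\end{equation}
where $d\Phi$ is the differential along the fibre. Apply \eqref{eq:chain} twice at a point where $D\xi=0$, and antisymmetrize. This gives
\begin{equation}\label{eq:comm}
d\Phi_\xi\big(R^D(a,b)\xi\big)=R(a,b)\cdot\Phi-D^2_{a,b}\Phi+D^2_{b,a}\Phi
\end{equation}
for every datum $\xi$. We will use the functions
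\[
\tau=X\wedge F,\qquad \mu=\sigma F-X\wedge\rho,\qquad \nu=\tfrac12F\wedge F,\qquad \lambda=F\wedge\rho,
\]
which are the Pl\"ucker expressions of $\xi$ as an adjoint tractor. The quantity $m=|\tau|+|\mu|$ measures the failure of admissibility. From \eqref{eq:transport},
\begin{equation}\label{eq:plucker}
\begin{aligned}
D_a\tau&=-\iota_a\nu+a\wedge\mu+B(a),\\
D_a\mu&=\iota_a\lambda-\iota_{Pa}\tau+N(a),\\
D_a\nu&=a\wedge\lambda+Pa\wedge\tau+F\wedge W(a,X),\\
D_a\lambda&=-Pa\wedge\mu-\iota_{Pa}\nu+W(a,X)\wedge\rho+F\wedge C(a,X).
\end{aligned}
\end{equation}

\begin{lem}\label{lem:LCW}
The datum of an LCW is $D$-parallel and admissible, and satisfies $B=N=0$. Conversely, on a simply connected open set, a $D$-parallel section with $\tau=0$ and $X$ nowhere zero is the datum of an LCW.
\end{lem}

\begin{proof}
A function $\varphi$ without critical points is an LCW if and only if $|\nabla\varphi|^{-2}\nabla\varphi$ is a conformal Killing field \cite[Lemma 2.1]{AFGS}. Also, for a parallel section, $\tau$ is a constant multiple of $X^\flat\wedge dX^\flat$.

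So the datum of an LCW is parallel, with $\tau=0$. Hence $F=X\wedge v$ for some $v$, and $\nu=0$. By \eqref{eq:plucker}, $a\wedge\mu+B(a)=0$. Contracting over $a$ gives $(n-2)\mu=0$, because $W$ is trace-free. Thus $\mu=0$ and $B=0$. Now $X\wedge(\rho-\sigma v)=0$, so $\lambda=0$, and \eqref{eq:plucker} gives $N=0$.

Conversely, $X$ is a unit Killing field of $|X|^{-2}g$. Hence $\omega=|X|^{-2}X^\flat$ satisfies $\omega(X)=1$ and $\iota_Xd\omega=\Lie_X\omega=0$. Together with $\omega\wedge d\omega=0$, this gives $d\omega=0$. If $\omega=d\varphi$, then $X=|\nabla\varphi|^{-2}\nabla\varphi$.
\end{proof}

The next lemma bounds the curvature of $D$ in terms of $m$, $B$ and $N$. Its constants depend only on $n$ and on upper bounds for $|\xi|$, $|X|^{-1}$, $|R|$ and $|\nabla R|$.

\begin{lem}\label{lem:key}
For every datum with $X\ne0$ and all unit vectors $a,b$,
\begin{gather}
|D\tau|+|D\mu|\le c\,(m+|B|+|N|),\label{eq:k1}\\
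X\wedge\dot W(a,b)=a\wedge N(b)-b\wedge N(a)+O(m+|B|+|DB|),\label{eq:k2}\\
|\dot W|+|\dot C|\le c\,(m+|B|+|N|+|DB|+|DN|).\label{eq:k3}
\end{gather}
\end{lem}

\begin{proof}
Since $X\ne0$, there are bounded vectors $v,e$ and a bounded number $\kappa$ such that
\begin{gather*}
F=X\wedge v+O(m),\qquad \rho=\sigma v+\kappa X+O(m),\\
W(a,X)=X\wedge e+O(|B|),\qquad X\wedge C(a,X)=\sigma X\wedge e+O(|B|+|N|).
\end{gather*}
Hence $\nu$ and $\lambda$ are $O(m)$, and \eqref{eq:k1} follows from \eqref{eq:plucker}. Moreover $F\wedge W(a,X)=O(m+|B|)$, and
\[
W(a,X)\wedge\rho+F\wedge C(a,X)=\sigma X\wedge e\wedge v-\sigma v\wedge X\wedge e+O(m+|B|+|N|),
\]
where the two explicit terms cancel. Therefore $D\nu=O(m+|B|)$ and $D\lambda=O(m+|B|+|N|)$.

Let $h=m+|B|+|N|+|DB|+|DN|$. Differentiating the first two lines of \eqref{eq:plucker}, we get
\[
D^2_{a,b}\tau=b\wedge N(a)+O(m+|B|+|DB|),\qquad D^2_{a,b}\mu=O(h).
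\]
By Lemma \ref{lem:curv}, the left side of \eqref{eq:comm} is $X\wedge\dot W(a,b)$ for $\Phi=\tau$, and $\sigma\dot W(a,b)-X\wedge\dot C(a,b)$ for $\Phi=\mu$. This proves \eqref{eq:k2}, and shows that both expressions are $O(h)$.

To obtain \eqref{eq:k3}, it remains to see that wedging with a unit vector $u$ is injective on Weyl tensors and on tensors of Cotton type. If $Y$ is a Weyl tensor and $u\wedge Y(a,b)=0$ for all $a,b$, then by symmetry $Y$ vanishes on $\Lambda^2u^\perp$ and takes values in $u\wedge u^\perp$. Its Ricci contraction then gives $\ip{Y(x,u)u}{y}=0$ for $x,y\perp u$, so $Y=0$. If $Y$ is of Cotton type and $u\wedge Y(a,b)=0$, then $Y=\psi\otimes u$ for a $2$-form $\psi$. The cyclic and trace conditions are $u^\flat\wedge\psi=0$ and $\iota_u\psi=0$, so $\psi=0$.
\end{proof}

\begin{prop}\label{prop:rays}
Extend an admissible datum at $p$ to a section $\xi$ over $U$ by transport along the segments from $p$. Let $K\subset U$ be compact and convex, with $p\in K$ and $X\ne0$ on $K$. Then
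\[
m+|D\xi|\le c\,\delta\quad\text{on }K,\qquad\text{where }\delta=\sup_K\big(|B|+|N|+|\nabla B|+|\nabla N|\big).
\]
The constant depends only on $n$, on the diameter of $K$, and on bounds over $K$ for $g$, $g^{-1}$ and the quantities listed before Lemma \ref{lem:key}.

In particular, if $X\ne0$ and $B=N=0$ on $U$, then $\xi$ is the datum of an LCW on $U$.
\end{prop}

\begin{proof}
Take $p=0$ and fix $x\in K$. Along the segment $t\mapsto tx$, the section $\xi$ is parallel and $m(0)=0$. So \eqref{eq:k1} and Gronwall's inequality give $m\le c\delta$. By \eqref{eq:chain}, $|DB|+|DN|\le c(\delta+|D\xi|)$. Thus \eqref{eq:k3} gives
\[
|R^D\xi|\le c\,(\delta+|D\xi|).
\]
For a constant vector $b$, consider the map $(t,s)\mapsto t(x+sb)$. Along it $D_t\xi=0$, so $D_tD_s\xi=R^D(\partial_t,\partial_s)\xi$. At $s=0$ this reads
\begin{equation}\label{eq:radial}
D_t\big(t\,(D_b\xi)(tx)\big)=t\,R^D(x,b)\xi.
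\end{equation}
Integrating and dividing by $t$, we obtain
\[
|D\xi|(tx)\le c\int_0^t\big(\delta+|D\xi|(sx)\big)\,ds.
\]
Gronwall's inequality gives $|D\xi|\le c\delta$. The last assertion follows from the case $\delta=0$ and Lemma \ref{lem:LCW}.
\end{proof}

\section{Limiting Carleman weights in dimension three}\label{sec:three}

We first note that, in any dimension, the direction of an LCW determines its datum up to scale.

\begin{lem}\label{lem:candidate}
Let $u$ be a unit vector field near $p$, and put $v=-\nabla_uu$ and $s=\dv u/(n-1)$. If the gradient of an LCW is proportional to $u$, then its datum at $p$ is a nonzero multiple of
\begin{equation}\label{eq:candidate}
\big(u,\ s,\ u\wedge v,\ \nabla s+s(v+su)+Pu\big).
\end{equation}
\end{lem}

\begin{proof}
After changing the sign of the weight if necessary, write $X=e^fu$, $\sigma=e^fs'$ and $F=X\wedge v'$ with $v'\perp u$. The equation for $X$ in \eqref{eq:transport} splits into
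\[
\nabla f=v'+s'u,\qquad \nabla_au=s'\big(a-\ip au u\big)-\ip au v'.
\]
Hence $v'=v$ and $s'=s$. Finally, $\rho=\nabla(e^fs)+e^fPu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
In dimension three $B=0$, and a datum is eigenflag exactly when $X\neq0$ and $N=0$. So (1) follows from Lemma \ref{lem:LCW} and Proposition \ref{prop:rays}.

In (2), the eigenvalues of $\CY$ near $p$ are $\alpha,-\alpha,0$ with $\alpha>0$. Let $e_+$ and $e_-$ be smooth unit eigenvector fields for $\alpha$ and $-\alpha$. The eigenflag directions are the two line fields spanned by $e_+\pm e_-$; see \cite[Section 3]{AFG}. The gradient of an LCW is continuous, so near $p$ it lies in one of them. Now apply Lemma \ref{lem:candidate} and part (1), which is invariant under rescaling of the datum.
\end{proof}

\begin{rem}
This settles the case missing from \cite[Theorem 1.6]{AFG}, that of a zero $p_0$ of $\CY$ near which $\CY$ is not identically zero. Given a ball $U$ around $p_0$, either $\det\CY\not\equiv0$ on $U$, and $U$ has no LCW, or we can apply (2) at any point of $U$ where $\CY\neq0$.
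\end{rem}

\section{Eigenflag directions of algebraic Weyl tensors}\label{sec:algebra}

In this section $T$ is a Euclidean space of dimension $n\ge4$. The first lemma describes the infinitesimal deformations of an eigenflag direction. It is related to \cite[Lemma 1.9]{AFG} for $n=4$, and to the uniqueness results for purely electric Lorentzian Weyl tensors in \cite{HOW}.

\begin{lem}\label{lem:V}
Let $u$ be a unit eigenflag vector of a Weyl tensor $W$ on $T$, and let
\begin{equation}\label{eq:V}
V=\{v\in T:\ v\wedge W(a,u)+u\wedge W(a,v)=0\text{ for all }a\}.
\end{equation}
Then $u\in V$, and there is a symmetric endomorphism $E$ such that $W(a,v)=Ea\wedge v$ for all $a\in T$ and $v\in V$. If $W\ne0$, then $\dim V\le n-2$.
\end{lem}

\begin{proof}
Clearly $u\in V$. The map $E_0a=W(a,u)u$ is symmetric and trace-free, $E_0u=0$, and $W(a,u)=E_0a\wedge u$. Since $W$ preserves $u\wedge u^\perp$, it also preserves $\Lambda^2u^\perp$.

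Let $V_0=V\cap u^\perp$. For $v\in V_0$ and $a\perp u$, \eqref{eq:V} says that $u\wedge(W(a,v)-E_0a\wedge v)=0$, so $W(a,v)=E_0a\wedge v$. Taking $a=v$, we see that every nonzero $v\in V_0$ is an eigenvector of $E_0$. Hence $E_0=\kappa\,\mathrm{Id}$ on $V_0$ for some $\kappa$, and $W(u,v)=\kappa u\wedge v$. So $E=E_0+\kappa\,u\otimes u$ has the required property.

Suppose that $\dim V\ge n-1$. If $V$ has a unit normal $x$, then $x$ is an eigenvector of $E$, and the Ricci contraction of $W$ at $(x,x)$ gives $(n-1)\ip{Ex}x=0$. Whether or not there is such an $x$, the equation $\Tr E_0=0$ now gives $\kappa=0$. So $E=0$, and $W=0$ because the bivectors $a\wedge v$ span $\Lambda^2T$.
\end{proof}

The second lemma will be applied to $\dot W$. It is important that its constant depends only on $n$.

\begin{lem}\label{lem:algebra}
Let $u,r\in T$ be unit vectors, and let $V\ni u$ be a subspace with $\dim V\le n-2$. Let $Y$ be a Weyl tensor such that
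\begin{itemize}
\item[(a)] $Y(r,b)b\in V$ for all $b\in T$;
\item[(b)] $\ip{Y(x,v)v'}{x}=0$ whenever $x\perp V$ and $v,v'\in V$ are orthogonal.
\end{itemize}
Then every endomorphism $Z$ with $Zu=0$ and $Z(T)\subset u^\perp$ satisfies
\[
|Y|+|Z|\le c_n\max_{|a|=|b|=1}\big|u\wedge\big(Y(a,b)-Za\wedge b-a\wedge Zb\big)\big|.
\]
\end{lem}

\begin{proof}
The tuples $(u,r,V,Y,Z)$ that satisfy the hypotheses and $|Y|+|Z|=1$ form a compact set. So we may assume that the right side is zero, and we must prove that $Y=0$ and $Z=0$.

Taking $a=u$ shows that $u$ is eigenflag for $Y$. Hence $Y$ preserves $\Lambda^2u^\perp$, and $Y(x,y)=Zx\wedge y+x\wedge Zy$ for $x,y\perp u$. The Ricci contraction gives
\[
Y(x,u)u=-(n-3)Zx-(\Tr Z)x.
\]
The left side is a symmetric trace-free operator in $x\in u^\perp$, so $Z$ is symmetric and trace-free. We have shown that
\begin{equation}\label{eq:YZ}
Y(x,y)=Zx\wedge y+x\wedge Zy,\qquad Y(x,u)=-(n-3)Zx\wedge u\qquad(x,y\perp u).
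\end{equation}

Let $x\perp V$ be a unit vector. By (b), the symmetric form $\ip{Y(x,v)v'}x$ on $V$ is a multiple of the metric. Its value at $(u,u)$ is $-(n-3)\ip{Zx}x$. On $V_0=V\cap u^\perp$ it equals $\ip{Zv}{v'}+\ip{Zx}x\ip v{v'}$. Therefore
\begin{equation}\label{eq:V0}
\ip{Zv}{v'}=-(n-2)\ip{Zx}x\ip v{v'}\qquad(v,v'\in V_0).
\end{equation}
It is thus enough to prove that $Z$ vanishes on $V^\perp$.

Write $r=r_0u+w$ with $w\perp u$. Insert $b=tu+y$, with $y\perp u$, in the identity $\ip{Y(r,b)b}x=0$. By \eqref{eq:YZ}, the coefficients of $t^2$, $t$ and $1$ give, for all $x\perp V$,
\begin{gather}
\ip{Zw}x=0,\qquad r_0Zx=0,\label{eq:a1}\\
\ip{Zy}y\ip wx=\ip{Zw}y\ip xy+\ip{Zx}y\ip wy.\label{eq:a2}
\end{gather}
If $r_0\ne0$ we are done, so let $r_0=0$ and $|w|=1$.

Since $\dim V^\perp\ge2$, there is a unit vector $x_0\in V^\perp$ orthogonal to $w$. For $x=x_0$, the left side of \eqref{eq:a2} is zero. The linear forms $\ip{x_0}y$ and $\ip wy$ are independent, so $Zw=\ell w$ and $Zx_0=-\ell x_0$ for some $\ell\in\R$. If $w\notin V$, then \eqref{eq:a1} gives $\ell=0$. If $w\in V$, then \eqref{eq:V0} gives $\ell=(n-2)\ell$, and again $\ell=0$. So $Zw=0$. Polarizing \eqref{eq:a2} at the pair $(w,y)$ now gives $\ip{Zx}y=0$ for all $x\perp V$ and $y\perp u$.
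\end{proof}

\section{Limiting Carleman weights in dimension four and higher}\label{sec:higher}

\begin{proof}[Proof of Theorem \ref{thm:higher}]
Lemma \ref{lem:LCW} shows that (1) implies (2), and Proposition \ref{prop:rays} shows that (3) implies (1).

Assume (2). Let $\xi$ also denote the section obtained by transport along the segments from $p$. We must show that $N=0$ for this section. Put $u=X/|X|$, and let $V\subset TU$ be given at each point by \eqref{eq:V}. The plan is to prove $|N|\le cm$ by means of Lemma \ref{lem:algebra}.

\smallskip
\textbf{Step 1.} The datum $\xi(q)$ stays eigenflag along every segment from $q$. Hence $B=0$ and $DB=0$ at $\xi(q)$. In particular $X\wedge N(a)=0$, and $N(X)=0$ by \eqref{eq:BN}. So $N(a)=Za\wedge X$ for an endomorphism $Z$ with $Zu=0$ and image in $u^\perp$. Then \eqref{eq:k2} becomes
\begin{equation}\label{eq:step1}
u\wedge\big(\dot W(a,b)-Za\wedge b-a\wedge Zb\big)=O(m).
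\end{equation}

\smallskip
\textbf{Step 2.} Let $q\ne p$ and $r=q-p$. We claim that $\dot W(r,b)b\in V$ at $q$, for every $b$.

For small $\varepsilon$ let $y=q+\varepsilon b$, and consider
\[
\Gamma(t,s)=(1-s)(q+tr)+sy,\qquad 0\le s\le1,
\]
with $t$ small. Let $\zeta(t,s)$ be the transport of $\xi(q+tr)$ along $s\mapsto\Gamma(t,s)$, and let $\eta(s)=D_t\zeta(0,s)$. The points $q+tr$ lie on one segment from $p$, so $\eta(0)=0$. Since $D_s\zeta=0$,
\[
D_s\eta=R^D(\partial_s\Gamma,\partial_t\Gamma)\zeta=\varepsilon(1-s)\,R^D(b,r)\zeta .
\]
Thus $\eta=O(\varepsilon)$. Trivialize by Levi-Civita transport along $\Gamma(0,\cdot)$, whose velocity is $\varepsilon b$. By Lemma \ref{lem:curv} and \eqref{eq:transport}, the components of $\eta$ satisfy
\begin{gather*}
F_\eta(s)=\varepsilon\big(s-\tfrac12s^2\big)\dot W(b,r)+O(\varepsilon^2),\qquad \sigma_\eta=O(\varepsilon^2),\\
\nabla_sX_\eta=\varepsilon\,(F_\eta b+\sigma_\eta b),
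\end{gather*}
where $\dot W$ is evaluated at $\xi(q)$. Hence
\[
X_\eta(1)=\tfrac13\varepsilon^2\,\dot W(b,r)b+O(\varepsilon^3).
\]
By (2), all the data $\zeta(t,1)\in\A_y$ are eigenflag. Let $X'$ be the first component of $\zeta(0,1)$. Differentiating at $t=0$ gives, at the point $y$,
\[
X_\eta(1)\wedge W(a,X')+X'\wedge W(a,X_\eta(1))=0.
\]
Divide by $\varepsilon^2$ and let $\varepsilon\to0$. Since $X'\to X(q)$, the claim follows.

\smallskip
\textbf{Step 3.} Let $U'$ be the set of points $q\ne p$ such that $W_q\neq0$ and $\dim V$ is constant near $q$. Since $V$ is the kernel of a smooth bundle map, $U'$ is open and dense in $\{W\neq0\}$, and $V$ is a smooth subbundle over $U'$. We claim that $\dot W$ satisfies condition (b) of Lemma \ref{lem:algebra} on $U'$.

Write $W(a,b,c,d)=\ip{W(a,b)c}d$. For $x\perp V$, $v,v'\in V$ and any $a$, Lemma \ref{lem:V} gives
\begin{equation}\label{eq:Wvals}
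W(a,v,v',x)=\ip v{v'}\ip{Ea}x,\qquad W(x,v,a,x)=\ip va\ip{Ex}x.
\end{equation}
Take local sections $x$ of $V^\perp$ and $v,v'$ of $V$, with $v\perp v'$. Then $W(x,v,v',x)\equiv0$. With $L=F-\nabla_X$, the formula for $\dot W$ therefore gives
\begin{multline*}
\dot W(x,v,v',x)=W(Lx,v,v',x)+W(x,Lv,v',x)\\+W(x,v,Lv',x)+W(x,v,v',Lx).
\end{multline*}
By \eqref{eq:Wvals} and the symmetries of $W$, the first and last terms vanish. The other two add up to $(\ip{Lv}{v'}+\ip v{Lv'})\ip{Ex}x$. This is zero because $F$ is skew and $\ip v{v'}\equiv0$.

\smallskip
\textbf{Step 4.} On $U'$ we have $\dim V\le n-2$, by Lemma \ref{lem:V}. So Lemma \ref{lem:algebra} applies to $Y=\dot W$, and \eqref{eq:step1} gives
\begin{equation}\label{eq:Nm}
|N|\le c\,m.
\end{equation}
The constant is uniform on the intersection of $U'$ with any compact subset of $U$. On the interior of $\{W=0\}$ we have $C=0$, because $n\ge4$, and so $N=0$ there. The union of these two open sets is dense. By continuity, \eqref{eq:Nm} holds on every compact subset of $U$.

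Now \eqref{eq:k1} gives $|D\tau|+|D\mu|\le cm$ along each segment from $p$, and $m(p)=0$. Hence $m\equiv0$, and $N\equiv0$ by \eqref{eq:Nm}. This is (3).
\end{proof}

\begin{rem}
Suppose that near one point $p\in U$ the eigenflag directions form finitely many smooth line fields. By Lemma \ref{lem:candidate}, it is then enough to test one datum for each of them. For instance, if $n=4$ and $W$ is of type B in the sense of \cite{AFG} on some open subset of $U$, then four candidates decide the question on all of $U$, however the type changes elsewhere.
\end{rem}

\begin{proof}[Proof of Corollary \ref{cor:global}]
The conditions are necessary by Lemma \ref{lem:LCW}. Conversely, cover a path from $p$ by finitely many consecutive convex charts. By Theorem \ref{thm:three} or Theorem \ref{thm:higher}, $\xi$ extends to an admissible parallel section on the first one. Its value where the path enters the second chart is the transport of $\xi$. This value is admissible and its transports are eigenflag, so we can repeat the argument.

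Thus $\xi$ can be continued along every path as an admissible parallel section. By the monodromy principle it defines such a section on the universal cover, and Lemma \ref{lem:LCW} gives an LCW $\varphi$ there. The two conditions on loops say that $d\varphi=|X|^{-2}X^\flat$ descends to $M$ and is exact on $M$.
\end{proof}

\section{Metrics that almost satisfy the criterion}\label{sec:stability}

\begin{proof}[Proof of Theorem \ref{thm:stability}]
All constants depend only on $n$ and $\Lambda$. The coefficients of \eqref{eq:transport} are bounded, so $\xi$ is bounded, and we can choose $r$ so that $|X|\ge1/2$ for $|x|\le r$. Since $R^D$ is bounded, \eqref{eq:radial} bounds $D\xi$, and hence the $C^1$ norm of $X$.

Let $\Sigma$ be the hyperplane through $0$ that is Euclidean-orthogonal to $X(0)$. We can choose $r'$ so that the flow lines of $X$ through $\{|x|<r'\}$ reach $\Sigma$ transversally, in bounded time, without leaving $\{|x|<r\}$. They define a submersion $\pi:\{|x|<r'\}\to\Sigma$ with bounded differential. We may assume that $\delta$ is small, since otherwise the Euclidean metric can serve as $g'$.

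By Proposition \ref{prop:rays}, $\Lie_Xg=2\sigma g+O(\delta)$ and $X^\flat\wedge dX^\flat=O(\delta)$. Put $\hat g=|X|^{-2}g$ and $\omega=\hat g(X,\cdot)$. Then
\[
\Lie_X\hat g=O(\delta),\qquad \iota_Xd\omega=\Lie_X\omega=O(\delta),\qquad \omega\wedge d\omega=O(\delta).
\]
Since $\omega(X)=1$, it follows that $d\omega=O(\delta)$. The radial homotopy formula gives a smooth function $\varphi$ with $\omega=d\varphi+O(\delta)$.

The tensor $k=\hat g-\omega^2$ is positive semidefinite with kernel $\R X$, and $\Lie_Xk=O(\delta)$. Let $h$ be its restriction to $\Sigma$. Integrating along the flow gives $k=\pi^*h+O(\delta)$. Therefore
\[
g'=|X|^2\big(d\varphi^2+\pi^*h\big)=g+O(\delta).
\]
For small $\delta$ we have $d\varphi(X)>0$, so $(\varphi,\pi)$ is a local diffeomorphism into $\R\times\Sigma$. Thus $g'$ is locally conformal to the product metric $d\varphi^2+h$, and $\varphi$ is an LCW for it.
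\end{proof}

\section{A metric for which one segment is not enough}\label{sec:ex1}

\begin{proof}[Proof of Theorem \ref{thm:examples}(1)]
On $\R\times\R^{n-1}$, with coordinates $(t,y)$, let
\[
g=f^2dt^2+|dy|^2,\qquad f=1+t^2|y|^4+|y|^6.
\]
Put $u=f^{-1}\partial_t$ and $H=f^{-1}\nabla^2_yf$. The curvature vanishes on $\Lambda^2u^\perp$, and $R(x,u)=-Hx\wedge u$ for $x\perp u$. So $W$ is given by \eqref{eq:YZ}, with $(n-2)Z$ equal to the trace-free part of $H$. For $y\ne0$, the operator $Z$ has the eigenvalue
\[
z=-\frac{8\,(t^2|y|^2+3|y|^4)}{(n-1)(n-2)f}
\]
on $y^\perp\subset\R^{n-1}$, and the eigenvalue $-(n-2)z$ on $y$. For $y=0$ we have $W=0$.

For $y\neq0$, let $\Pi$ be the plane spanned by $\partial_t$ and $y$. Then $W$ preserves $\Lambda^2\Pi$, and $W(x,v)=-(n-3)z\,x\wedge v$ for $x\perp\Pi$ and $v\in\Pi$. So every nonzero vector of $\Pi$ is eigenflag.

The group $O(n-1)$ acts linearly and isometrically, and it fixes the admissible datum $(\partial_t,0,0,0)$ at the origin. The field $X$ obtained by transport along the segments from $0$ is therefore invariant. At a point with $y\ne0$ it is fixed by the stabilizer $O(n-2)$, so it lies in $\Pi$. Hence $X$ is eigenflag on a ball around $0$ where it does not vanish.

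On the other hand, $|W|$ is a nonzero constant multiple of $|z|$. So the origin is the only point where $W$ vanishes to order four. The local flow of a conformal Killing field preserves the order of vanishing of $W$. Thus every such field vanishes at $0$, and there is no local LCW there.
\end{proof}

\section{A metric with local LCWs at all points but one}\label{sec:ex2}

\begin{proof}[Proof of Theorem \ref{thm:examples}(2)]
For $k\ge1$, let $L_k$ be the line through $2^{-k}e_n$ that is parallel to $e_1$ if $k$ is odd, and to $e_2$ if $k$ is even. Let $T_k$ be the open tube of radius $2^{-k-2}$ around $L_k$. The closures of these tubes are disjoint.

On the cross-section of $T_k$, choose a non-flat metric $h_k$ that is Euclidean near the boundary and within $2^{-k}$ of the Euclidean metric in $C^k$. Let $g$ be the product metric $ds^2+h_k$ on $T_k$, and the Euclidean metric outside the tubes. Then $g$ is smooth and has the Euclidean Taylor series at $0$.

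The odd tubes accumulate only on the $e_1$-axis, and the even tubes only on the $e_2$-axis. So each point other than $0$ has a neighborhood that meets tubes of at most one parity. There, $x_1$ or $x_2$ is an LCW.

Let $S$ be the set where $W\ne0$ if $n\geq4$, or where $C\ne0$ if $n=3$. It is contained in the union of the tubes. A product $ds^2+h$ is conformally flat only if $h$ has constant curvature, which $h_k$ does not. So $S$ meets every tube. By translation invariance along $L_k$, there are points $y_k\in S\cap T_k$ with $y_k\to0$.

Let $X$ be a conformal Killing field near $0$. For large $k$, its flow line through $y_k$ is defined on a fixed time interval. It stays in $S$, and hence in $T_k$. Passing to the limit along odd $k$ and along even $k$, we find that the flow line through $0$ lies in both axes. So $X(0)=0$, and there is no local LCW at $0$.
\end{proof}

\end{document}
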